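\documentclass{article}

\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{tm}[dfn]{Theorem}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{propos}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{clm}{Claim}

\newcommand{\Lll}{\mathscr{L}}
\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sats}{\models}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[1]{\lceil #1\rceil}

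\title{On adjoining an $I_0$-embedding to $L(V_{\lambda+1})$:\\
a short proof of Schlutzenberg's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kunen showed that the Axiom of Choice rules out a non-trivial elementary
embedding from $V_{\lambda+2}$ to itself. Schlutzenberg showed that ZF does
not, provided that $I_0$ is consistent. His main theorem is that if $\lambda$
is even and $j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ is a proper
$I_0$-embedding, then adjoining $j$ to $L(V_{\lambda+1})$ adds no subsets of
$V_{\lambda+1}$.

We give a short proof of this theorem, in its full generality, which uses no
iterated ultrapowers and no direct limits. It rests on an elimination of
quantifiers: any first order statement about a set $a$ which mentions $j$ is
equivalent to a statement about the sequence
$\langle a,j(a),j(j(a)),\ldots\rangle$ which does not. The proof also describes
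all subsets of $L(V_{\lambda+1})$ in $L(V_{\lambda+1})[j]$.
\end{abstract}

\section{Kunen's theorem and the Axiom of Choice}

Kunen \cite{kunen} proved in $\ZFC$ that every elementary embedding
\[ k:V_{\lambda+2}\to V_{\lambda+2} \]
is the identity. For about fifty years it was open whether Choice is needed
here. Schlutzenberg \cite{schl} showed that it is, assuming the consistency of
Woodin's axiom $I_0$. His model is easy to describe: one adjoins an
$I_0$-embedding to $L(V_{\lambda+1})$. The work lies in showing that this does
not enlarge $V_{\lambda+2}$. In \cite{schl} this is done by iterating the
embedding transfinitely and adapting the direct limit analysis of HOD from inner
model theory. We know of no other proof in the literature.

Our aim is to prove the same theorem directly, by one induction on formulas and
one induction on ordinals.

In \S\ref{sec:overview} we recall the result, outline the new proof and say
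where its ingredients come from. In \S\ref{sec:background} we prove some known
preliminary facts. The new argument is in \S\ref{sec:main}, where the main
theorem is stated in full and proved. In \S\ref{sec:further} we record two
by-products.

\subsection{Notation}

We work in $\ZF$. When a class such as $j$ is given, Separation and Replacement
are assumed for formulas mentioning it. Assertions about all formulas over a
proper class model are schemes, and only finitely many instances are used. For
elementarity of embeddings between inner models see
\cite[Proposition 5.1]{kanamori}. We write $j[A]$ for the pointwise image of
$A$, and $j^n$ for the $n$-fold \emph{composition} of $j$ with itself.

An ordinal is \emph{even} if it is $\eta+2n$ with $n<\om$ and $\eta$ zero or a
limit. $L(X)$ is the least inner model with $X$ as an element. If $\Lll=L(X)$
and $A\sub\Lll$ is a class, then $\Lll[A]$ is the least inner model
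$N\supseteq\Lll$ such that $A\cap a\in N$ for all $a\in N$. When $A$ is a set,
this condition just says that $A\in N$.

For $\eta$ a limit ordinal, $\eta$-$\DC$ is the following principle. If
$Z\neq\emptyset$ and $R$ relates each $u\in{}^{<\eta}Z$ to some element of $Z$,
then some $h:\eta\to Z$ satisfies $R(h\rest\alpha,h(\alpha))$ for all
$\alpha<\eta$.

\section{$\ZF+I_{0,\lambda}$ and the model $\Lll[j]$}\label{sec:overview}

We use the terminology of \cite{schl}.

\begin{dfn}
For $\lambda$ even, $I_{0,\lambda}$ says that some elementary
$j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ has critical point below $\lambda$.

A triple $(\Lll,\lambda,j)$ is \emph{relevant} if $\lambda$ is even, $\Lll$ is
an inner model of $\ZF$ with $\Lll=L(V_{\lambda+1}^\Lll)$, and $j:\Lll\to\Lll$
is an elementary embedding with $\crit(j)<\lambda$ and
$j\rest V_\lambda^\Lll\in\Lll$.

Given a transitive set $X$, an elementary $j:L(X)\to L(X)$ is \emph{proper} if
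either $X^\#$ does not exist, or it exists and $j$ fixes all the associated
Silver indiscernibles. For a relevant triple we take $X=V_{\lambda+1}^\Lll$.
\end{dfn}

The main theorem of \cite{schl}, which is Theorem \ref{tm:main} below, says that
if $(\Lll,\lambda,j)$ is relevant and $k=j\rest V_{\lambda+2}^\Lll$, then
\begin{equation}\label{eqn:main}
V_{\lambda+2}^{\Lll[k]}=V_{\lambda+2}^\Lll,
\end{equation}
and that $\Lll[k]=\Lll[j]$ if $j$ is proper. Schlutzenberg's first proof assumed
that $V_{\lambda+1}^\#$ exists, and Goldberg removed this assumption. The
relative consistency results follow, in this form:

\begin{tm}[Schlutzenberg]\label{tm:con}
Suppose that $\lambda$ is even and $I_{0,\lambda}$ holds. Then there is an inner
model $N\supseteq V_{\lambda+1}$ of
\[ \ZF+I_{0,\lambda}+\text{``there is a non-trivial elementary }
k:V_{\lambda+2}\to V_{\lambda+2}\text{''}. \]
Moreover, $N\sats\eta$-$\DC$ for each limit $\eta\leq\lambda$ such that
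$\eta$-$\DC$ holds in $V$.
\end{tm}

The proof of (\ref{eqn:main}) in \cite{schl} begins by showing that $(\Lll,j)$
is $\om^2$-iterable, and that the $\om$th iterate $\Lll_\om$ is the direct limit
of a system definable in $\Lll$. It then identifies the iteration map
$j_{\om,\om+\om}$ with a map definable in $\Lll$, proves the analogue of
(\ref{eqn:main}) for $\Lll_\om[j_\om]$, and finally recovers $\Lll[j]$ as the
collapse of an elementary hull of that model. We need none of these objects.

Here is our argument in outline. Let $X=V_{\lambda+1}^\Lll$. By standard
reductions we may assume that every element of $\Lll$ is definable from fixed
points of $j$ and elements of $X$. Then the \emph{orbit}
$\langle j^n(a)\rangle_{n<\om}$ of each $a\in\Lll$ belongs to $\Lll$. The key
observation is this:
\begin{quote}
The least ordinal $\gamma$ such that $\Lll\sats\varphi(\gamma,j^n(a))$ for all
$n<\om$, if there is one, is a fixed point of $j$.
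\end{quote}
So $\Lll$ can quantify over the fixed points of $j$, given the orbits of the
parameters. It follows that every set definable over $(\Lll,{\in},j)$ consists
of those $a$ whose orbit lies in some given $b\in\Lll$. This has two
consequences. First, the definable subsets of $X$ are in $\Lll$. Second,
$(\Lll,{\in},j)$ can quantify over its own definable sets, by quantifying over
$b$. So it can carry out transfinite recursions, and in particular it can
evaluate truth in the levels of $\Lll[k]$. Together these give (\ref{eqn:main}).

The material in \S\ref{sec:background} is not new, and we prove it only to keep
the paper self-contained. Factoring $j$ through an ultrapower and taking hulls
of fixed points are techniques of Woodin \cite{woodin}, carried over to $\ZF$ in
\cite[\S3]{schl}. The use of Suzuki's theorem to get $j(\lambda)=\lambda$ is
also from \cite[\S3]{schl}. The treatment of even successor ordinals is due to
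Goldberg and Schlutzenberg \cite{goldberg,periodicity}. Orbits appear in
Woodin's original definition of properness (see \cite{woodin} or
\cite[\S2]{dimonte}). The minimization in the key observation is akin to the
proof in \cite[\S4]{schl} that each ordinal is fixed by all but finitely many of
the finite iterates of $j$. The recursion in Lemma \ref{lem:recursion} is the
usual construction of $L$ from a comprehension scheme, and the argument for
$\eta$-$\DC$ is standard. What appears to be new is the elimination of $j$
(Lemmas \ref{lem:fixed} and \ref{lem:elim}) and its use in place of iteration.

\section{Background}\label{sec:background}

Beyond basic set theory we quote two facts. The first is used only to see that
$j(\lambda)=\lambda$, and the second only for the clause about proper
embeddings.

\begin{fact}[Suzuki \cite{suzuki}]\label{fact:suzuki}
$\ZF$ proves that no elementary $j:V\to V$ other than the identity is definable
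from parameters.
\end{fact}

\begin{fact}[Kunen, Silver; see {\cite[\S\S9, 21]{kanamori}}, relativized to
$X$]\label{fact:sharps}
Let $X$ be transitive. If $X^\#$ does not exist, then the identity is the only
elementary $\pi:L(X)\to L(X)$ fixing $X$ and all its elements. If $X^\#$ exists,
then each element of $L(X)$ is definable there from $X$, elements of $X$ and
Silver indiscernibles.
\end{fact}

\begin{dfn}
A \emph{base} is a non-empty transitive set $X$ with an injective pairing
function $(x,y)\mapsto\pair{x,y}$ from $X\times X$ to $X$ which is definable
over $L(X)$ from $X$. Using a flat pairing function, every infinite rank initial
segment of an inner model is a base.

Let $X$ be a base and $\Lll=L(X)$. Working in $\Lll$, let
$\langle f_\gamma\rangle_{\gamma\in\OR}$ list, in the canonical order and
without repetition, the functions with domain $X$ that are ordinal definable
from the single parameter $X$. Thus every element of $\Lll$ has the form
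$f_\gamma(x)$ with $x\in X$.

A class $K\sub\Lll$ is \emph{closed} if $X\in K$ and $K$ contains every set
definable over $\Lll$ from elements of $K$. For such $K$ let
\[ H(K)=\{f_\gamma(x)\mid\gamma\in K\cap\OR\text{ and }x\in X\}. \]
\end{dfn}

\begin{lem}\label{lem:hull}
Let $K$ be a closed proper class. Then $H(K)$ is the least closed class
including $K\cup X$. It is the range of an elementary $\pi:\Lll\to\Lll$, and
$\pi$ fixes every subset of $X$ in $\Lll$.
\end{lem}
\begin{proof}
Let $H=H(K)$. Any closed class including $K\cup X$ includes $H$. We have
$X\sub H$, as the index of $\id_X$ is in $K$. We have $K\sub H$, as for $a\in K$
the least $\gamma$ with $a\in\rg(f_\gamma)$ is in $K$. If $\alpha,\beta\in K$
and $c$ is definable from $f_\alpha(x)$ and $f_\beta(y)$, then
$c=g(\pair{x,y})$ for a function $g$ on $X$ definable from $\alpha,\beta,X$, and
the index of $g$ is in $K$. The same applies to more parameters, so $H$ is
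closed.

Suppose $\Lll\sats\exists v\,\varphi(v,a)$ with $a\in H$. The least $\gamma$
such that $\rg(f_\gamma)$ contains a witness is in $H$, so there is a witness in
$H$. Hence $H\preccurlyeq\Lll$. The transitive collapse fixes $X$ and its
elements, so its image is a proper class model of $V=L(X)$, namely $\Lll$. Let
$\pi$ be its inverse. Since $\pi$ fixes $X$ and its elements, it fixes the
subsets of $X$.
\end{proof}

\begin{dfn}
Let $X$ be a base and $\Lll=L(X)$. An \emph{$X$-embedding} is an elementary
$j:\Lll\to\Lll$ such that $j(X)=X$ and $j\rest X\in\Lll$. In this case
$j(f_\gamma)=f_{j(\gamma)}$, and both $\rg(j)$ and
$\Fix(j)=\{a\mid j(a)=a\}$ are closed. We call $j$ \emph{reduced} if
$\Lll=H(\Fix(j))$; that is, if every element of $\Lll$ is $f_\gamma(x)$ for some
$x\in X$ and some $\gamma$ with $j(\gamma)=\gamma$.
\end{dfn}

The next proposition is immediate in the classical setting, where $\lambda$ is a
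limit ordinal fixed by $j$. A reader interested only in that case can skip it.

\begin{propos}\label{prop:relevant}
Let $(\Lll,\lambda,j)$ be relevant. Then:
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{item:lambda} $j(\lambda)=\lambda$.
\item\label{item:ext} $j\rest V_{\lambda+1}^\Lll\in\Lll$, so $j$ is a
$V_{\lambda+1}^\Lll$-embedding.
\end{enumerate}
Moreover, if $j$ witnesses $I_{0,\lambda}$ then $(L(V_{\lambda+1}),\lambda,j)$
is relevant.
\end{propos}
\begin{proof}
Write $R_\alpha=V_\alpha^\Lll$ and $\kappa=\crit(j)$.

Part \ref{item:lambda}: Suppose not. Let $\delta\leq\lambda+1$ be the least
infinite ordinal with $\Lll=L(R_\delta)$, and use the base $X=R_\delta$. Then
$j$ fixes $\delta$, hence every ordinal in $[\delta,\delta+\om+1]$. So the limit
ordinal $\rho=\max(\kappa,\delta+\om)$ is less than $\lambda$. Since
$j\rest R_\lambda\in\Lll$, both
\[ a=(\kappa,j\rest X)\quad\text{and}\quad
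\mu=\{A\in R_{\rho+1}\mid a\in j(A)\} \]
are in $\Lll$, and $a\in j(R_\rho)$. Let $K$ be the class of all $j(f)(a)$,
where $f\in\Lll$ is a function on $R_\rho$. Then $K$ is closed and includes
$\rg(j)\cup\{a\}$. It also includes $X$, since $x=(j\rest X)^{-1}(j(x))$ for
$x\in X$. So $K=H(K)=\rg(\pi)$, with $\pi$ as in Lemma \ref{lem:hull}. Now
$[f]\mapsto\pi^{-1}(j(f)(a))$ is an isomorphism from the ultrapower of $\Lll$ by
$\mu$ onto $\Lll$. Thus the elementary embedding $\pi^{-1}\circ j$ is the
ultrapower map, and is definable over $\Lll$ from $\mu$. It is not the identity,
because $\kappa\in\rg(\pi)\setminus\rg(j)$. This contradicts Fact
\ref{fact:suzuki} in $\Lll$.

For the ``moreover'' clause, note that $j\rest X$ and $\mu$ have rank at most
$\lambda$. So if $V_{\lambda+1}\sub\Lll$, the argument just given works without
the assumption $j\rest R_\lambda\in\Lll$. Then $j[V_\lambda]\in V_{\lambda+1}$,
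and $j\rest V_\lambda$ is the inverse of its transitive collapse, so is in
$\Lll$.

Part \ref{item:ext}: Let $\eta$ be the largest limit ordinal $\leq\lambda$, and
let $\nu$ range over the even ordinals in $[\eta,\lambda]$. These are fixed by
$j$, and $j[R_\nu]\in R_{\nu+1}$. It suffices to find functions
$E_\nu:R_{\nu+1}\times R_{\nu+1}\to R_{\nu+1}$, defined in $\Lll$ from $\nu$ and
hence fixed by $j$, such that
\[ j(A)=E_\nu(j[R_\nu],A)\quad\text{for all }A\in R_{\nu+1}. \]
For $s\in R_{\nu+1}$, let $i^\nu_s$ be the unique isomorphism
$(R_\nu,{\in})\to(s,{\in})$ if there is one, and $\id_{R_\nu}$ otherwise. So
$i^\nu_s=j\rest R_\nu$ when $s=j[R_\nu]$. We can therefore start with
$E_\eta(s,A)=\bigcup_{\alpha<\eta}i^\eta_s(A\cap R_\alpha)$.

Suppose we have $E_\nu$, where $\nu<\lambda$. For $A\in R_{\nu+3}$ and
$y\in R_{\nu+2}$, let
\[ B_{A,y}=\big\{t\in R_{\nu+1}\bigm|\{z\in R_{\nu+1}\mid E_\nu(t,z)\in y\}
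\in A\big\}\in R_{\nu+2}. \]
Then $j(B_{A,y})=B_{j(A),j(y)}$, so
\[ j[R_\nu]\in j(B_{A,y})\iff\{z\in R_{\nu+1}\mid j(z)\in j(y)\}\in j(A)
\iff y\in j(A). \]
So we can set
$E_{\nu+2}(s,A)=\{y\in R_{\nu+2}\mid i^{\nu+2}_s[R_\nu]\in
i^{\nu+2}_s(B_{A,y})\}$.
\end{proof}

\begin{propos}\label{prop:reduced}
Let $X$ be a base, $\Lll=L(X)$, $j$ an $X$-embedding and
$k=j\rest\pow(X)^\Lll$. Then:
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{item:exists} $k$ extends to a reduced $X$-embedding.
\item\label{item:proper} If $j$ is proper then $j$ is reduced.
\item\label{item:def} If $j$ is reduced then it is definable over $\Lll[k]$ from
$k$, and $\Lll[k]=\Lll[j]$.
\end{enumerate}
\end{propos}
\begin{proof}
Part \ref{item:exists}: Note that $X\cup\{X\}\sub\pow(X)$, so any elementary
extension of $k$ to a map $\Lll\to\Lll$ is an $X$-embedding. By Lemma
\ref{lem:hull}, let $\pi:\Lll\to\Lll$ have range $H(\rg(j))$, and let
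$i=\pi^{-1}\circ j$. Then $i$ is elementary and extends $k$, and every element
of $\Lll$ has the form $\pi^{-1}(j(f_\alpha)(x))=i(f_\alpha)(x)$.

\begin{clm}$i$ fixes a proper class of ordinals.\end{clm}
\begin{proof}
Let $\theta$ be an infinite ordinal which is not a surjective image of $X$. Let
$C$ be the club class of limit ordinals closed under $i$. Let $Q$ be the class
of sets hereditarily ordinal definable over $(V,{\in},C)$ from the single
parameter $X$. Since $Q\sats\ZFC$, there are arbitrarily large $\xi>\theta$
regular in $Q$. For such $\xi$, the $\xi$th element $\gamma$ of $C$ has
cofinality $\xi$ in $Q$. Suppose $\gamma<i(\gamma)$, and write
$\gamma=i(f_\alpha)(x)$. The set $B=\rg(f_\alpha)\cap\gamma$ is in $Q$ and has
ordertype less than $\theta$, so $B\sub\beta$ for some $\beta<\gamma$. But then
$\gamma\in i(B)\sub i(\beta)<\gamma$, which is absurd.
\end{proof}

So by Lemma \ref{lem:hull} there is an elementary $\sigma:\Lll\to\Lll$ with
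range $H(\Fix(i))$. This range is closed under $i$, since
$i(f_\gamma(x))=f_\gamma(i(x))$ whenever $i(\gamma)=\gamma$. Hence
$j'=\sigma^{-1}\circ i\circ\sigma$ is an elementary extension of $k$. Given
$a\in\Lll$, write $\sigma(a)=f_\gamma(x)$ with $i(\gamma)=\gamma$. Then
$a=f_{\sigma^{-1}(\gamma)}(x)$ and $j'$ fixes $\sigma^{-1}(\gamma)$. So $j'$ is
reduced.

Part \ref{item:proper}: We use Fact \ref{fact:sharps}. If $X^\#$ does not exist
then $\pi=\sigma=\id$, so $j=j'$. If it exists then the closed class
$H(\Fix(j))$ includes $X$ and the Silver indiscernibles, so it is $\Lll$.

Part \ref{item:def}: Let $\alpha>0$. Every element of $j(V_\alpha^\Lll)$ is
$j(f)(x)$ for some $x\in X$ and some $f:X\to V_\alpha^\Lll$ in $\Lll$. (Write it
as $f_\gamma(x)=j(f_\gamma)(x)$, and replace the values of $f_\gamma$ outside
$V_\alpha^\Lll$ by $\emptyset$.) For such pairs $(f,x)$ and $(g,y)$,
\[ j(f)(x)\in j(g)(y)\iff
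\pair{x,y}\in k\big(\{\pair{u,v}\mid f(u)\in g(v)\}\big). \]
So $\Lll[k]$ can compute the map $(f,x)\mapsto j(f)(x)$ as a Mostowski collapse,
uniformly in $\alpha$. Taking $f$ constant gives $j\rest V_\alpha^\Lll$. Hence
$\Lll[j]\sub\Lll[k]$, and the other inclusion is clear.
\end{proof}

\section{The main argument}\label{sec:main}

Until Theorem \ref{tm:main}, fix a base $X$, the model $\Lll=L(X)$, and a
reduced $X$-embedding $j$. Let $e=j\rest X\in\Lll$, let
$k=j\rest\pow(X)^\Lll$, and let $\Gamma$ be the class of ordinals fixed by $j$.

The \emph{orbit} of $a\in\Lll$ is $\orb(a)=\langle j^n(a)\rangle_{n<\om}$. For
$\gamma\in\Gamma$ and $x\in X$ we have
\begin{equation}\label{eqn:orbit}
\orb(f_\gamma(x))=\langle f_\gamma(e^n(x))\rangle_{n<\om}.
\end{equation}
As $j$ is reduced, it follows that every orbit belongs to $\Lll$. Note that $j$
acts on orbits as the shift: $j(\orb(a))=\langle j^{n+1}(a)\rangle_{n<\om}$.

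\begin{lem}\label{lem:fixed}
Let $\psi$ be an $\in$-formula, $c\in\Lll$ and $s=\orb(c)$. Then
\[ \exists\gamma\in\Gamma\ \big[\Lll\sats\psi(\gamma,c)\big]\iff
\Lll\sats\exists\gamma\in\OR\ \forall n<\om\ \psi(\gamma,s(n)). \]
\end{lem}
\begin{proof}
For the forward direction, apply $j$ repeatedly. For the converse, let $\gamma$
be the least witness. By elementarity, $j(\gamma)$ is the least $\gamma'$ such
that $\Lll\sats\forall n<\om\ \psi(\gamma',s(n+1))$. But $\gamma$ is such a
$\gamma'$, so $j(\gamma)\leq\gamma$. Hence $\gamma\in\Gamma$, and taking $n=0$
gives $\Lll\sats\psi(\gamma,c)$.
\end{proof}

We can now eliminate $j$, which we treat as a binary relation on $\Lll$.

\begin{lem}\label{lem:elim}
For each formula $\varphi$ in the language $\{{\in},j\}$ there are an
$\in$-formula $\varphi^*$ and a parameter $p\in\Lll$ such that for all
$a_1,\ldots,a_m\in\Lll$,
\[ (\Lll,{\in},j)\sats\varphi(a_1,\ldots,a_m)\iff
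\Lll\sats\varphi^*(\orb(a_1),\ldots,\orb(a_m),p). \]
\end{lem}
\begin{proof}
We use induction on $\varphi$. The atomic case holds because $a$ and $j(a)$ are
the first two entries of $\orb(a)$. The Boolean cases are immediate.

Suppose we have $\varphi^*$ and $p$ for $\varphi(v,v_1,\ldots,v_m)$. Let
$q=(p,X,e)$, and given $a_1,\ldots,a_m$, let
$c=(\orb(a_1),\ldots,\orb(a_m),q)$. By (\ref{eqn:orbit}) and since $j$ is
reduced, $(\Lll,{\in},j)\sats\exists v\,\varphi(v,a_1,\ldots,a_m)$ if and only
if there is $\gamma\in\Gamma$ such that
\[ \Lll\sats\exists x\in X\
\varphi^*\big(\langle f_\gamma(e^n(x))\rangle_{n<\om},
\orb(a_1),\ldots,\orb(a_m),p\big). \]
The displayed statement has the form $\Lll\sats\psi(\gamma,c)$, for a fixed
$\in$-formula $\psi$. So by Lemma \ref{lem:fixed}, the existence of such a
$\gamma\in\Gamma$ is expressed over $\Lll$ by a fixed $\in$-formula about
$\orb(c)$. Finally, $\orb(c)$ is uniformly definable from
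$\orb(a_1),\ldots,\orb(a_m)$ and $\orb(q)$: its $n$th entry consists of the
sequences $\orb(a_1),\ldots,\orb(a_m)$, each shifted $n$ places, followed by
$\orb(q)(n)$. This gives the lemma for $\exists v\,\varphi$, with parameter
$\orb(q)$.
\end{proof}

Say that a subclass of $\Lll$ is \emph{$j$-definable} if it is definable over
$(\Lll,{\in},j)$ from parameters. For $b\in\Lll$ let
\[ D_b=\{a\in\Lll\mid\orb(a)\in b\}. \]
The relation ``$a\in D_b$'' is $j$-definable, since it says that $b$ contains an
$\om$-sequence $s$ with $s(0)=a$ and $s(n+1)=j(s(n))$ for all $n$.

\begin{cor}\label{cor:codes}
Let $A\sub\Lll$ be a $j$-definable set. Then:
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{item:code} $A=D_b$ for some $b\in\Lll$.
\item\label{item:old} If $A\sub X$ then $A\in\Lll$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\varphi(v,r)$ define $A$, and let $\alpha$ be such that $\orb(a)\in
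V_\alpha$ for all $a\in A$. By Lemma \ref{lem:elim}, $A=D_b$ where
\[ b=\{s\in V_\alpha^\Lll\mid\Lll\sats\varphi^*(s,\orb(r),p)\}\in\Lll. \]
If $A\sub X$ then
$A=\{x\in X\mid\langle e^n(x)\rangle_{n<\om}\in b\}\in\Lll$.
\end{proof}

By part \ref{item:code}, a quantifier over $j$-definable sets can be replaced by
a quantifier over $\Lll$. This is what gets us through the limit stages of the
following recursion.

\begin{lem}\label{lem:recursion}
Every $B\in\Lll[k]$ with $B\sub\Lll$ is $j$-definable.
\end{lem}
\begin{proof}
Fix a transitive $W\in\Lll$ with $X\in W$ and $k,B\sub W$. Let
$N_0=W\cup\{k\}$, let $N_{\alpha+1}$ be the set of subsets of $N_\alpha$
definable over $(N_\alpha,{\in})$ from parameters, and take unions at limits.
Each $N_\alpha$ is transitive, and $\bigcup_\alpha N_\alpha=\Lll[k]$.

We use the usual ramified language for this hierarchy. Formulas are built from
$\in$, $\neg$, $\wedge$ and $\exists$; equality is expressed by extensionality.
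Define sets $T_\alpha$ of \emph{names}, and a value $|t|$ for each name $t$, as
follows. $T_0$ consists of a name $\check w=(0,w)$ with value $w$ for each
$w\in W$, and the name $(0,W)$ with value $k$. To form $T_{\alpha+1}$, add to
$T_\alpha$ a name $(\alpha+1,\varphi)$ for each formula $\varphi(v)$ with
constants from $T_\alpha$; its value is the subset of $N_\alpha$ defined by
$\varphi$. Take unions at limits. Then $N_\alpha=\{|t|\mid t\in T_\alpha\}$. The
sequence $\langle T_\alpha\rangle_{\alpha\in\OR}$ is purely syntactic, and is
definable over $\Lll$ from $W$.

A \emph{statement} is a pair $(\alpha,\sigma)$ where $\sigma$ is a sentence with
constants from $T_\alpha$. It is \emph{true} if $N_\alpha\sats\sigma$. Its
\emph{level} is $\om\cdot\alpha+n$, where $n$ is the number of connectives and
quantifiers in $\sigma$. The following rules decide each statement in terms of
statements of lower level.
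\begin{enumerate}[label=(\alph*)]
\item If $\sigma$ is not atomic then Tarski's clauses apply to
$(\alpha,\sigma)$. In particular, $(\alpha,\exists v\,\varphi(v))$ is true iff
$(\alpha,\varphi(t))$ is true for some $t\in T_\alpha$.
\item $(0,s\in t)$ is true iff $|s|\in|t|$. This is a $j$-definable relation on
$T_0$, because $k$ is $j$-definable.
\item For $\alpha$ a limit, $(\alpha,s\in t)$ is true iff $(\beta,s\in t)$ is a
true statement for some $\beta<\alpha$.
\item $(\alpha+1,s\in t)$ is true iff
\[ \big(\alpha,\ \exists y\,[\varphi_t(y)\wedge
\forall z\,(z\in y\leftrightarrow\varphi_s(z))]\big) \]
is true. Here $\varphi_u(v)$ is ``$v\in u$'' if $u\in T_\alpha$, and is
$\varphi(v)$ if $u=(\alpha+1,\varphi)$.
\end{enumerate}
Let $S_\xi$ be the set of true statements of level ${<\xi}$. Call $Z$ a
\emph{$\xi$-solution} if it is a set of statements of level ${<\xi}$, and the
rules hold for all statements of level ${<\xi}$ when ``true'' is read as ``in
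$Z$''. By induction on levels, $S_\xi$ is the only $\xi$-solution. The relation
``$D_b$ is a $\xi$-solution'' between $b$ and $\xi$ is $j$-definable.

\begin{clm}For every $\xi$ there is $b\in\Lll$ with $S_\xi=D_b$.\end{clm}
\begin{proof}
Suppose this holds below $\xi$. Then
\[ \bigcup_{\zeta<\xi}S_\zeta=\{a\mid\exists\zeta<\xi\ \exists b\in\Lll\
[D_b\text{ is a }\zeta\text{-solution and }a\in D_b]\}, \]
and the right side is $j$-definable. If $\xi$ is zero or a limit, this set is
$S_\xi$. Otherwise it is $S_{\xi-1}$, and one application of the rules defines
$S_\xi$ from it. So $S_\xi$ is $j$-definable, by a formula in which $\xi$ occurs
only as a parameter. Now apply Corollary \ref{cor:codes}(\ref{item:code}) for
this one formula.
\end{proof}

Finally, let $B=|t|$ with $t\in T_\alpha$, and let $S_{\om\cdot\alpha+1}=D_b$.
Then $B$ is the set of $w\in W$ such that the statement $(\alpha,\check w\in t)$
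belongs to $D_b$. So $B$ is $j$-definable.
\end{proof}

We now have the main theorem, which is \cite[Theorem 4.2]{schl}.

\begin{tm}[Schlutzenberg]\label{tm:main}
Suppose $(\Lll,\lambda,j)$ is relevant, and put $k=j\rest V_{\lambda+2}^\Lll$.
Then
\[ V_{\lambda+2}^{\Lll[k]}=V_{\lambda+2}^\Lll. \]
If in addition $j$ is proper, then $\Lll[k]=\Lll[j]$.
\end{tm}
\begin{proof}
Let $X=V_{\lambda+1}^\Lll$. By Proposition \ref{prop:relevant}, $j$ is an
$X$-embedding, and $k=j\rest\pow(X)^\Lll$. So the second assertion follows from
parts \ref{item:proper} and \ref{item:def} of Proposition \ref{prop:reduced}.

The first assertion depends only on $k$, so by part \ref{item:exists} of that
proposition we may assume that $j$ is reduced. Every subset of $X$ in $\Lll[k]$
is then $j$-definable by Lemma \ref{lem:recursion}, and hence lies in $\Lll$ by
Corollary \ref{cor:codes}(\ref{item:old}). It follows by induction on
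$\alpha\leq\lambda+2$ that $V_\alpha^{\Lll[k]}=V_\alpha^\Lll$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:con}]
Let $j$ witness $I_{0,\lambda}$, and let $X=V_{\lambda+1}$, $\Lll=L(X)$,
$k=j\rest V_{\lambda+2}^\Lll$ and $N=\Lll[k]$. By Proposition
\ref{prop:relevant} and Theorem \ref{tm:main},
$V_{\lambda+2}^N=V_{\lambda+2}^\Lll$, and $k$ is a non-trivial elementary
embedding of this set into itself. By Proposition \ref{prop:reduced}, $k$
extends to an embedding $\Lll\to\Lll$ definable over $N$. So
$N\sats I_{0,\lambda}$.

Suppose $\eta\leq\lambda$ is a limit and $\eta$-$\DC$ holds. Let $Z,R$ satisfy
its hypothesis in $N$. In $N$, every set is ordinal definable from $k$ and an
element of $X$, so there is a surjection $G:\beta\times X\to Z$ for some ordinal
$\beta$. For $u\in N\cap{}^{<\eta}Z$ let $\gamma_u$ be the least $\gamma$ such
that $R(u,G(\gamma,x))$ for some $x\in X$. Every $w\in{}^{\leq\eta}X$ is coded
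by an element of $X$, so lies in $N$. Hence so does the sequence $\hat w$ of the
same length given by
\[ \hat w(\alpha)=G(\gamma_{\hat w\upharpoonright\alpha},w(\alpha)). \]
For each $w\in{}^{<\eta}X$ there is $x\in X$ with
$R(\hat w,G(\gamma_{\hat w},x))$. So $\eta$-$\DC$ in $V$ yields
$w\in{}^{\eta}X$ such that $R(\hat w\rest\alpha,\hat w(\alpha))$ for all
$\alpha<\eta$, and $\hat w\in N$ is as required.
\end{proof}

\section{Subsets of $\Lll$ in $\Lll[j]$}\label{sec:further}

The lemmas of \S\ref{sec:main} hold for any base, and they apply to subsets of
$\Lll$ of any rank. So we have proved somewhat more than Theorem \ref{tm:main}.

\begin{tm}\label{tm:general}
Let $X$ be a base, $\Lll=L(X)$, $j$ an $X$-embedding and
$k=j\rest\pow(X)^\Lll$. Then $\pow(X)\cap\Lll[k]\sub\Lll$. If $j$ is proper,
then the following are equivalent for each set $B\sub\Lll$:
\begin{enumerate}[label=\textup{(\roman*)}]
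\item $B\in\Lll[j]$;
\item $B$ is definable over $(\Lll,{\in},j)$ from parameters;
\item $B=\{a\in\Lll\mid\langle j^n(a)\rangle_{n<\om}\in b\}$ for some
$b\in\Lll$.
\end{enumerate}
\end{tm}
\begin{proof}
The first assertion is proved as in Theorem \ref{tm:main}. If $j$ is proper then
by Proposition \ref{prop:reduced} it is reduced and is definable over
$\Lll[k]=\Lll[j]$. So (iii) implies (i). By Lemma \ref{lem:recursion}, (i)
implies (ii), and by Corollary \ref{cor:codes}, (ii) implies (iii).
\end{proof}

For example, this applies to the models $L(V_{\lambda+1},A)$ studied in
\cite{woodin}. The hypothesis on the orbit of $A$ below is part of Woodin's
definition of properness for embeddings of these models.

\begin{cor}\label{cor:A}
Let $\lambda$ be a limit ordinal, $A\sub V_{\lambda+1}$ and
$\Lll=L(V_{\lambda+1},A)$. Let $j:\Lll\to\Lll$ be elementary, with
$j(\lambda)=\lambda$ and $\langle j^n(A)\rangle_{n<\om}\in\Lll$. Then
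$V_{\lambda+2}^{\Lll[k]}=V_{\lambda+2}^\Lll$, where
$k=j\rest V_{\lambda+2}^\Lll$.
\end{cor}
\begin{proof}
Let $\mathscr E$ be the set of elementary $h:V_{\lambda+1}\to V_{\lambda+1}$,
including the identity. Each such $h$ is definable over $V_{\lambda+1}$ from
$h\rest V_\lambda\in V_{\lambda+1}$, uniformly. So $\mathscr E\in\Lll$, and
$\mathscr E$ is a surjective image of $V_{\lambda+1}$ there. Let
$e=j\rest V_{\lambda+1}\in\mathscr E$ and
\[ Y=\{h^{-1}[j^n(A)]\mid h\in\mathscr E\text{ and }n<\om\}\in\Lll. \]
The set $j(Y)$ is defined in the same way with $n\geq1$. Since
$h^{-1}[A]=(e\circ h)^{-1}[j(A)]$, we get $j(Y)=Y$. Let $X$ be the closure of
$V_{\lambda+1}\cup Y$ under unordered pairs. Then $X$ is a base, $\Lll=L(X)$ and
$j(X)=X$. There is a surjection $g:V_{\lambda+1}\to X$ in $\Lll$, and
$j\circ g=j(g)\circ e$, so $j\rest X\in\Lll$. Now apply Theorem
\ref{tm:general}.
\end{proof}

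\section{A question}

Does Corollary \ref{cor:A} remain true without the hypothesis that
$\langle j^n(A)\rangle_{n<\om}\in\Lll$?

\begin{thebibliography}{9}

\bibitem{kunen}
K.~Kunen.
\newblock Elementary embeddings and infinitary combinatorics.
\newblock \emph{Journal of Symbolic Logic}, 36:407--413, 1971.

\bibitem{schl}
F.~Schlutzenberg.
\newblock On the consistency of ZF with an elementary embedding from
$V_{\lambda+2}$ into $V_{\lambda+2}$.
\newblock \emph{Journal of Mathematical Logic}, article 2450013, 2024.
\newblock arXiv:2006.01077. Numbering refers to the author accepted version.

\bibitem{kanamori}
A.~Kanamori.
\newblock \emph{The Higher Infinite}.
\newblock Springer, second edition, 2003.

\bibitem{woodin}
W.~H. Woodin.
\newblock Suitable extender models II: beyond $\omega$-huge.
\newblock \emph{Journal of Mathematical Logic}, 11:115--436, 2011.

\bibitem{goldberg}
G.~Goldberg.
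\newblock Even ordinals and the Kunen inconsistency.
\newblock arXiv:2006.01084.

\bibitem{periodicity}
G.~Goldberg and F.~Schlutzenberg.
\newblock Periodicity in the cumulative hierarchy.
\newblock arXiv:2006.01103.

\bibitem{dimonte}
V.~Dimonte.
\newblock LD-algebras beyond I0.
\newblock arXiv:1701.01343.

\bibitem{suzuki}
A.~Suzuki.
\newblock No elementary embedding from $V$ into $V$ is definable from
parameters.
\newblock \emph{Journal of Symbolic Logic}, 64:1591--1594, 1999.

\end{thebibliography}

\end{document}
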